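# Coupling the Brownian sphere with the bigeodesic Brownian plane along a whole geodesic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mourichoux proved that a small ball centred at a fixed point of the geodesic between the two marked points of the Brownian sphere can be coupled with a ball of the bigeodesic Brownian plane, with probability close to one. We show that the best possible failure probability at radius $\varepsilon$ is of order $\varepsilon$. We then replace the point by a segment: given the length of the geodesic, the $\varepsilon$-neighbourhood of a whole interior segment can be coupled with failure probability of order $\varepsilon$, and this is again optimal. Finally, we construct a coupling that succeeds almost surely at all interior points of the geodesic simultaneously, and we deduce a corresponding statement for every geodesic of the Brownian sphere.

## 1 Introduction

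The Brownian sphere $(\mathcal S,D,\mu)$ is the random compact measured metric space that describes large random planar maps [LG13, Mie13]. It is built from the Brownian snake excursion measure $\mathbb N_0$. It has two marked points $\rho$ and $x_*$ at distance $-W_*$, where $W_*$ is the minimal label of the snake, and they are joined by a unique geodesic $\Gamma=(\Gamma_t)_{0\le t\le -W_*}$. We study the geometry of $\mathcal S$ in the vicinity of $\Gamma$.

Around a typical point, the local model of $\mathcal S$ is the Brownian plane of Curien and Le Gall [CLG14]. Around a point of $\Gamma$ it is the bigeodesic Brownian plane $\overline{\mathcal{BP}}$, introduced by Mourichoux [Mou24]. This space carries a bi-infinite geodesic $(\overline\Gamma_t)_{t\in\mathbb R}$ and is rooted at $\overline\Gamma_0$. The main theorem of [Mou24] states that, given $b,\delta>0$, there is an $\varepsilon>0$ for which the closed ball $B_\varepsilon(\mathcal S,\Gamma_b)$ under $\mathbb N_0(\cdot\mid W_*<-b)$ can be made isometric to $B_\varepsilon(\overline{\mathcal{BP}})$ with probability at least $1-\delta$. Our first result gives the optimal relation between $\varepsilon$ and $\delta$. Throughout, $C$ denotes a finite universal constant, which may change from line to line.

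**Theorem 1.1.** *Let $b>0$, and let $\mathcal S$ be distributed under $\mathbb N_0(\cdot\mid W_*<-b)$.*

*(i) There is a coupling of $\mathcal S$ and $\overline{\mathcal{BP}}$ in which, for every $\varepsilon>0$, the balls $B_\varepsilon(\mathcal S,\Gamma_b)$ and $B_\varepsilon(\overline{\mathcal{BP}})$ are isometric with probability at least $1-C\varepsilon/b$.*

*(ii) In every coupling, and for every $\varepsilon<b/2$, these balls fail to be isometric with probability at least $\varepsilon/(Cb)$.*

Our main purpose is to go from one point of $\Gamma$ to all of them. For $a\le b$, define the *tube*
$$U_\varepsilon[a,b]=\{x\in\mathcal S: D(x,\Gamma([a,b]))\le\varepsilon\}.$$
It is equipped with the restrictions of $D$ and $\mu$, and with the curve $(\Gamma_t)_{a\le t\le b}$. Define $\overline U_\varepsilon[a,b]$ in the same way in $\overline{\mathcal{BP}}$. Two tubes are *equal* if some isometry between them preserves the measures and the curves. Tubes are thus random elements of the Gromov-Hausdorff-Prokhorov-Uniform space. We write $d_{\rm TV}$ for the total variation distance between laws, and $\mathbb P_c=\mathbb N_0(\cdot\mid W_*=-c)$.

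**Theorem 1.2.** *Let $0<a\le b<c$, and set $d=a\wedge(c-b)$ and $\ell=(b-a)\wedge d$. Under $\mathbb P_c$,*
$$d_{\rm TV}\big(U_\varepsilon[a,b],\overline U_\varepsilon[a,b]\big)\le C\,\frac{\varepsilon(\ell+\varepsilon)}{d^2}\qquad\text{for every }\varepsilon>0,\tag{1}$$
$$d_{\rm TV}\big(U_\varepsilon[a,b],\overline U_\varepsilon[a,b]\big)\ge \frac1C\,\frac{\varepsilon\,\ell^2}{d^3}\qquad\text{for every }0<\varepsilon\le\ell.\tag{2}$$

For fixed $a<b<c$ the distance is therefore of exact order $\varepsilon$, although the tube has macroscopic length and records the distances between all its points. For $a=b$, the bound is $C\varepsilon^2/d^2$. The slower rate in Theorem 1.1 comes from the possibility that $x_*$ is close to $\Gamma_b$.

If the width of the tube is allowed to be random, the failure probability disappears.

**Theorem 1.3.** *Let $\mathcal S$ be the standard (unit volume) Brownian sphere, or be distributed under $\mathbb P_c$ or under $\mathbb N_0(\cdot\mid W_*<-c)$. There is a coupling of $\mathcal S$ and $\overline{\mathcal{BP}}$ such that, almost surely, for all $0<a\le b<-W_*$ there exists $\varepsilon>0$ with $U_\varepsilon[a,b]=\overline U_\varepsilon[a,b]$.*

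Exceptional points of $\Gamma$, such as confluence points, are included: they are matched with exceptional points of $\overline\Gamma$. A theorem of Miller and Qian [MQ20] then gives access to all geodesics.

**Corollary 1.4.** *The standard Brownian sphere can be coupled with countably many copies of $\overline{\mathcal{BP}}$ so that the following holds almost surely. For every geodesic $\eta:[0,T]\to\mathcal S$ and every compact interval $I\subset(0,T)$, some tube around $\eta(I)$ is equal, up to a shift of the parameter, to a tube around a segment of the bigeodesic of one of the copies.*

We also strengthen the second theorem of [Mou24], on the geodesic ray $\gamma$ issued from the root of the Brownian plane.

**Corollary 1.5.** *The bounds (1) and (2) hold for tubes around $\gamma$, with $d=a$. In particular, the ball of radius $r$ around $\gamma_b$ is within total variation distance $C(r/b)^2$ of $B_r(\overline{\mathcal{BP}})$. Moreover, the $r$-neighbourhoods of the infinite rays $\gamma([a,\infty))$ and $\overline\Gamma([a,\infty))$ can be made isometric with probability at least $1-Cr/a$.*

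We do not know whether the exponent $2$ for balls is optimal, under $\mathbb P_c$ or in the Brownian plane. We also give no rate at fixed volume.

We now comment on earlier work. The discrete local limit along a geodesic is due to Dieuleveut [Die16]. Mourichoux has since obtained $\overline{\mathcal{BP}}$ as a scaling limit of quadrangulations [Mou25a], and has given a second construction of it [Mou25b]. In Liouville quantum gravity, Basu, Bhatia and Ganguly [BBG24] proved the convergence of the empirical environment along an infinite geodesic, and Bhatia and Kavvadias [BK26] proved zero-one laws along interior segments of geodesics. To our knowledge, neither a rate of convergence nor a coupling along a macroscopic segment was known.

Our method differs from the spine decomposition of [Mou24]. We cut the labelled tree at many levels and remove, at each level, a few subtrees on both sides of $\Gamma$. These subtrees determine the tube, and they can be exchanged for those of $\overline{\mathcal{BP}}$ unless this affects the minimal label. Cutting by levels is the continuous form of Krikun's decomposition [Kri05], and is central in [MS21, MQ20, LG22]. Slices with well separated sides are also used in [LG22]. The obstruction behind (2) is a geodesic that passes from one side of $\Gamma$ to the other without crossing it, a configuration discussed in the introduction of [MQ20].

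Section 2 contains the preliminaries. Section 3 shows that the removed subtrees determine the tube. The couplings are built in Section 4, and the lower bounds are proved in Section 5.

## 2 Preliminaries

### 2.1 The Brownian snake excursion measure

We refer to [LG99] and [LG22, Section 2] for background. A snake trajectory of duration $\sigma$ codes a labelled tree. We write $s\sim t$ if the times $s,t\in[0,\sigma]$ code the same point of the tree. It is convenient to work with the *depth* $Y_s$, which is minus the label at time $s$, and with $Y_*=\max Y=-W_*$.

Under the excursion measure $\mathbb N_x$, the root has label $x$. This measure is invariant under time reversal. Under $\mathbb N_0$, the maximum $Y_*$ is attained at a unique time $s_*$, the duration has density $(2\sqrt{2\pi t^3})^{-1}$, and
$$\mathbb N_0(Y_*>u)=\lambda_u:=\frac{3}{2u^2}.$$
Multiplying labels by $\theta$, tree distances by $\theta^2$ and time by $\theta^4$ sends $\mathbb N_0$ to $\theta^2\mathbb N_0$, and $\mathbb P_c$ to $\mathbb P_{\theta c}$.

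### 2.2 The Brownian sphere and the bigeodesic Brownian plane

Both spaces are built from a totally ordered set of times $\mathbb T$, with a depth function $Y$ and a relation $\sim$. For the sphere, $\mathbb T=[0,\sigma]$.

For $\overline{\mathcal{BP}}$ we follow [Mou24, Section 3.4]. Label a half-line by a $7$-dimensional Bessel process $R$ started from $0$. Graft on its two sides independent Poisson families of labelled trees, with intensities $2\,dt\,\mathbb N_{R_t}(\cdot\,;W_*>0)$ and $2\,dt\,\mathbb N_{R_t}$. The contour of the resulting tree is indexed by $\mathbb R$, the first side corresponding to negative times. The depth tends to $-\infty$ at $-\infty$ and is unbounded above at $+\infty$. Take two independent such trees. Then $\mathbb T$ consists of the contour line of the first tree, followed by the contour line of the second tree in reversed order.

Two times $s\le t$ bound an *inner arc* $[s,t]$ and an *outer arc* $\{u\le s\}\cup\{u\ge t\}$. The *cost* of an arc $A$ with endpoints $s,t$ is
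$$2\sup_AY-Y_s-Y_t\in[0,\infty].$$
Let $D^\circ(s,t)$ be the smaller of the two costs. A *chain* is a finite sequence of moves, each of which either follows an arc, or jumps at no cost between two $\sim$-related times. Let $D(s,t)$ be the infimum of the costs of chains from $s$ to $t$. The space is $\mathbb T/\{D=0\}$. We write $\mathbf p$ for the projection, and the volume is the image of Lebesgue measure.

This is the usual definition of $\mathcal S$. It also agrees with the definition of $\overline{\mathcal{BP}}$ in [Mou24], where the two trees are glued at their first visits of each label. Indeed, within one line only inner arcs have finite cost. Between the two lines only outer arcs have finite cost, and this cost is that of the best passage through a glued pair. The space $\overline{\mathcal{BP}}$ inherits scale invariance from the trees.

In both spaces, $Y$ induces a $1$-Lipschitz function. An arc $A$ of finite cost yields a path whose length is that cost: from each endpoint, follow the first visits along $A$ of the successive depths up to $\max_AY$. In particular, both spaces are length spaces.

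Let $T_y$ and $\widehat T_y$ be the first and the last time of depth $y$. Then $\mathbf p(T_y)=\mathbf p(\widehat T_y)$ is the point $\Gamma_y$ in the sphere (for $0\le y\le Y_*$), and $\overline\Gamma_y$ in $\overline{\mathcal{BP}}$. The law of $\overline{\mathcal{BP}}$ is invariant under rerooting at $\overline\Gamma_y$ [Mou24, Section 6.3].

We use the following facts, which hold $\mathbb N_0$-a.e. and, by scaling, $\mathbb P_c$-a.s.

* **(F1)** $\mathcal S$ is homeomorphic to the $2$-sphere [LGP08], and $D(x,x_*)=Y_*-Y_x$ for all $x$. The curve $\Gamma$ is the only geodesic from $\rho$ to $x_*$, and it has zero volume [LG10].
* **(F2)** $D(s,t)=0$ if and only if $s\sim t$ or $D^\circ(s,t)=0$ [LG07]. No time in $(0,\sigma)$ takes part in non-trivial relations of both kinds [LGP08].
* **(F3)** Let $\widetilde D$ be defined like $D$, but with inner arcs only. The associated space is the *slice*. In it, $y\mapsto T_y$ and $y\mapsto\widehat T_y$, for $0\le y\le Y_*$, are two geodesics that meet only at their endpoints [LG13, Section 3.2], [LG22].

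### 2.3 The forest at a given depth

Let $h>0$. The times whose ancestral line hits depth $h$ strictly before its endpoint form a union of disjoint open intervals $(\alpha_i,\beta_i)$. Each interval codes a labelled tree, called a *tree at depth $h$*, which we view as a snake trajectory started from $0$.

We have $Y_{\alpha_i}=Y_{\beta_i}=h$, and every time of depth greater than $h$ lies in some $(\alpha_i,\beta_i)$. Each of these open intervals is a union of $\sim$-classes. Every tree at depth $h'\ge h$ is contained in a tree at depth $h$.

Removing these trees leaves the *truncation* at depth $h$. It determines the exit local times at all depths in $(0,h]$. The *position* of the $i$-th tree is the value at time $\alpha_i$ of the exit local time at depth $h$. The total exit local time is denoted by $\mathcal Z_h$.

A *Poisson forest of length $z\in[0,\infty]$* is a Poisson measure with intensity $\mathbf 1_{[0,z]}(u)\,du\,\mathbb N_0(d\omega)$. The special Markov property ([LG18, Appendix], see also [LGR24, Section 2.3]) says that under $\mathbb N_0$, given the truncation, the trees at depth $h$ with their positions form a Poisson forest of length $\mathcal Z_h$. In particular,
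$$\mathbb N_0(\mathcal Z_h>0)=\lambda_h,\qquad \mathbb N_0\big(1-e^{-\lambda_u\mathcal Z_h}\big)=\lambda_{h+u},\qquad \mathbb N_0\big(\mathcal Z_he^{-\lambda_u\mathcal Z_h}\big)=\frac{u^3}{(h+u)^3},\tag{3}$$
where the last formula follows from the second by differentiation.

The property can be applied tree by tree. If some trees at depth $h$ form a Poisson forest, then their subtrees at depth $h'\ge h$, positioned by the cumulated exit local time, form a Poisson forest given the truncations. The same holds for the trees at depth $h>0$ in each line of $\overline{\mathcal{BP}}$. There the length is infinite, because the depth is unbounded.

**Lemma 2.1.** *Let $0<h<c$. The law of the truncation at depth $h$ under $\mathbb P_c$ has density*
$$\frac{c^3}{(c-h)^3}\,\mathcal Z_h\,e^{-\lambda_{c-h}\mathcal Z_h}$$
*with respect to its law under $\mathbb N_0$. Given the truncation, the forest at depth $h$ consists of a Poisson measure of intensity $\mathbf 1_{[0,\mathcal Z_h]}(u)\,du\,\mathbb N_0(\cdot\,;Y_*<c-h)$ and of an independent main tree of law $\mathbb P_{c-h}$, placed at an independent uniform position.*

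*Proof.* For almost every $c$, this is Palm's formula applied to the deepest tree. The law just described and $\mathbb P_c$ are both weakly continuous in $c$, by scaling and dominated convergence. They therefore agree for every $c$. ∎

Set $\kappa_c(h)=\big(\frac1h+\frac1{c-h}\big)^2$. Lemma 2.1 and (3) give
$$\mathbb E_c\Big[\frac1{\mathcal Z_h}\Big]=\frac{c^3}{(c-h)^3}(\lambda_h-\lambda_c)=\frac{3c(c+h)}{2h^2(c-h)^2}\le3\kappa_c(h).\tag{4}$$

### 2.4 Maximal couplings

We will need the following form of Goldstein's coupling [Gol79]. All variables take values in Polish spaces.

**Lemma 2.2.** *Let $(X_j)_{j\ge1}$ and $(\overline X_j)_{j\ge1}$ be functions of random variables $\omega$ and $\overline\omega$. Suppose that $X_{j+1}=f_j(X_j)$ and $\overline X_{j+1}=f_j(\overline X_j)$ for some measurable maps $f_j$. Then there is a coupling of $\omega$ and $\overline\omega$ with $\mathbb P(X_j\ne\overline X_j)=d_{\rm TV}(X_j,\overline X_j)$ for every $j$.*

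*Proof.* At stage $j$, take the parts of the two laws that are not yet coupled, and couple as much of them as possible so that $X_j=\overline X_j$. The mass coupled earlier already satisfies this equality, so removing it did not change the difference between the laws of $X_j$ and $\overline X_j$. Hence the mass left after stage $j$ is $d_{\rm TV}(X_j,\overline X_j)$. What is left after all stages is coupled arbitrarily. ∎

## 3 The localization lemma

This section applies to both spaces, and $\Gamma$ stands for either geodesic.

### 3.1 Walls and collars

Fix $r>0$. A snake trajectory started from $0$ is *deep* if $Y_*>5r$. Its *width* is then
$$\xi=\min\{\widetilde D(T_y,\widehat T_{y'}):0\le y\le Y_*,\ r\le y'\le5r\},$$
which is positive by (F3). Other trajectories have width $0$.

The *forward wall* of a forest is its shortest initial segment whose trees have total width at least $3r$. The *length* of the wall is the position of its last tree, counted from the start of the forest. The *backward wall* is defined in the same way after reversing time. In an infinite Poisson forest, the length of the forward wall is a first passage time of a non-zero compound Poisson process. It is thus an integrable stopping time. By scaling, its mean is $C_0r^2$ for a universal constant $C_0$.

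A *schedule* is a finite sequence $(h_k,r_k)_{1\le k\le n}$ with $0<h_1\le\dots\le h_n$ and $r_k>0$. Given a schedule, set $J_0=\mathbb T$. At step $k$, consider the forest formed by the trees at depth $h_k$ that lie in $J_{k-1}$. Remove its forward and backward walls with parameter $r_k$, and let $J_k$ be the open interval of times between them.

The list $\mathcal C$ of the $2n$ walls is the *collar*. It is *complete* if the two walls exist and are disjoint at every step. In $\overline{\mathcal{BP}}$ this is almost surely the case: the forward walls lie in the first line and the backward walls in the second. A *collar time* is a time in the closed interval of a tree of the collar.

No endpoint of $J_{k-1}$ is interior to a tree at depth $h_k$. Consequently,
$$\text{every }s\in J_{k-1}\setminus J_k\text{ with }Y_s>h_k\text{ is interior to a tree removed at step }k.\tag{5}$$

Let $9\varepsilon<a\le b$, and set $r=3\varepsilon$ and $y_j=a+(j-1)r$. A schedule is *adapted* to $(a,b,\varepsilon)$ if it contains the pair $(y_j-2r,r)$ for each integer $j\ge0$ such that $y_j\le b+r$. It may contain other pairs as well.

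**Proposition 3.1.** *Fix a schedule adapted to $(a,b,\varepsilon)$. There is a measurable map $\Phi$, the same for both spaces, such that the tube of width $\varepsilon$ around $\Gamma([a,b])$ equals $\Phi(\mathcal C)$ whenever the collar is complete and $\sup_{J_n}Y>b+3\varepsilon$.*

For the rest of the section we assume these two conditions.

### 3.2 Crossing a wall

**Lemma 3.2.** *For each $k$, there is a locally $1$-Lipschitz function $\Psi_k$ on the open set $\{x:h_k+r_k<Y_x<h_k+5r_k\}$ with the following properties on that set. It vanishes on $\Gamma$ and on $\mathbf p(\mathbb T\setminus J_{k-1})$, and it is at least $3r_k$ on $\mathbf p(J_k)$.*

*Proof.* Write $h=h_k$ and $r=r_k$. Consider a deep tree $[\alpha,\beta]$ of the forward wall, with width $\xi$. Call the times $T_y$ of this tree its *near side*, and its times $\widehat T_y$ its *far side*. Define $\psi$ on $\mathbb T$ to be $0$ before $\alpha$, to be $\xi$ after $\beta$, and on $[\alpha,\beta]$ by
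$$\psi(s)=\xi\wedge\widetilde D(s,\text{near side}),$$
where $\widetilde D$ is the slice distance of this tree. Then $\psi=\xi$ at the times of the far side whose depth is in $[h+r,h+5r]$.

Let $\Psi^+$ be the sum of these functions over the deep trees of the forward wall. Define $\Psi^-$ from the backward wall by reversing time, and set $\Psi=\Psi^+\wedge\Psi^-$. Then $\Psi=0$ outside $J_{k-1}$ and $\Psi\ge3r$ on $J_k$. Two $\sim$-related times of depth greater than $h$ lie in the same tree at depth $h$, so $\Psi$ takes the same value at both.

Let $A$ be an arc with endpoints $s\le t$, such that $Y_s,Y_t>h+r$ and $m:=\sup_AY<h+5r$. We claim that
$$|\Psi(s)-\Psi(t)|\le(m-Y_s)+(m-Y_t).\tag{6}$$
Note that $A$ contains no deep tree entirely.

Suppose first that $A=[s,t]$. By symmetry it is enough to treat $\Psi^+$. Only the deep trees containing $s$ or $t$ contribute to $\Psi^+(t)-\Psi^+(s)$. If one tree contains both, the bound follows from the definition of $\widetilde D$. Otherwise there are at most two contributions.

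* Suppose that $[\alpha,\beta]$ contains $s$ but not $t$. The last time $s'$ at which $Y$ is maximal on $[s,\beta]$ is on the far side, and its depth is in $[Y_s,m]$. Hence $\psi(s')=\xi=\psi(t)$, and $|\psi(t)-\psi(s)|\le\widetilde D(s,s')\le m-Y_s$.
* Suppose that $[\alpha,\beta]$ contains $t$ but not $s$. The first time at which $Y$ is maximal on $[\alpha,t]$ is on the near side. Hence $0\le\psi(t)\le m-Y_t$, while $\psi(s)=0$.

This proves (6) for inner arcs. If $A$ is an outer arc, the argument of the second case gives $\Psi^+(s)\le m-Y_s$, and symmetrically $\Psi^-(t)\le m-Y_t$. Since $\Psi\ge0$, (6) follows. For the outer arc between $T_y$ and $\widehat T_y$ we have $m=y$, so these inequalities also give $\Psi(T_y)=0$.

A chain of small cost, started at a depth in $(h+r,h+5r)$, only uses arcs to which (6) applies. So $\Psi$ induces a locally $1$-Lipschitz function on the stated set. ∎

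We now show that the walls confine every path along which the depth increases at almost full speed. With $r=3\varepsilon$, let
$$\mathcal E=\{z:D(\Gamma_a,z)<Y_z-a+2r\}.$$
Since $D(\Gamma_a,z)\ge a-Y_z$, all points of $\mathcal E$ have depth greater than $a-r=y_0$.

**Lemma 3.3.** *If $z\in\mathcal E$ and $Y_z<b+r$, then every time in $\mathbf p^{-1}(z)$ is interior to a tree of the collar.*

*Proof.* Let $k(j)$ be the step of the schedule with parameters $(y_j-2r,r)$. We prove by induction on $j$ that a point $z\in\mathcal E$ with $Y_z\in[y_j,y_{j+1}]$ is not in $\mathbf p(J_{k(j)})$. The lemma then follows from (5), since $Y_z>h_i$ for all $i\le k(j)$.

Call the length of a path minus its increase in depth its *defect*. This quantity is nonnegative and additive. Choose a path from $\Gamma_a$ to $z$ with defect less than $2r$. All its points belong to $\mathcal E$. Extend it at the start by $\Gamma([a-r,a])$, which has no defect.

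Let $z'$ be the last point of depth $y_j$ on the extended path. Between $z'$ and $z$, the length is less than $Y_z-y_j+2r\le3r$. The depth stays in $[y_j,y_j+2r]$ there, because reaching depth $Y_z+r$ would create a defect of at least $2r$. This part of the path therefore lies in the domain of $\Psi_{k(j)}$.

If $j=0$, then $z'=\Gamma_{a-r}$. If $j\ge1$, then either $z'\in\Gamma$, or $z'\in\mathcal E$. In the latter case the induction hypothesis gives $z'\notin\mathbf p(J_{k(j-1)})$, and $J_{k(j-1)}\supset J_{k(j)-1}$. In all cases $\Psi_{k(j)}(z')=0$. Hence $\Psi_{k(j)}(z)<3r$, and $z\notin\mathbf p(J_{k(j)})$. ∎

### 3.3 End of the proof of Proposition 3.1

For collar times $s,t$, let $D^{\mathcal C}(s,t)$ be the infimum of the costs of chains that stop only at collar times, use only arcs disjoint from $J_n$, and jump only within a tree of the collar. Clearly $D\le D^{\mathcal C}$.

We first check that $D^{\mathcal C}$ is determined by $\mathcal C$. The collar determines the order and the depths of the collar times, and the relation $\sim$ within each tree. Consider an allowed arc $A$ and a non-collar time $u\in A$, say before $J_n$. Let $i$ be such that $u\in J_{i-1}\setminus J_i$. By (5), $Y_u\le h_i$. One endpoint of $A$ lies after $u$, in a tree of a forward wall of some step $k\ge i$. The initial time of that tree belongs to $A$ and has depth $h_k\ge Y_u$. So the cost of $A$ can be computed from collar times alone.

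Now let $x,x'$ be points of the tube. Say they are within distance $\varepsilon$ of $\Gamma_t$ and $\Gamma_{t'}$ respectively, with $a\le t\le t'\le b$. Take a chain between any two times representing them, of cost less than $D(x,x')+\varepsilon\le t'-t+3\varepsilon$. Every point $z$ of the associated path satisfies
$$D(\Gamma_a,z)+D(z,\Gamma_b)<b-a+5\varepsilon<b-a+2r.$$
Since $Y$ is $1$-Lipschitz, this forces $z\in\mathcal E$ and $Y_z<b+r$.

By Lemma 3.3, all the times of the chain are interior to trees of the collar, and so its jumps stay within these trees. Its arcs have maximal depth less than $b+r$, so they do not contain $J_n$, and are therefore disjoint from it. Thus $D=D^{\mathcal C}$ on the times that represent the tube.

In particular, for $t\in[a,b]$, the time $T_t$ is the first collar time of depth $t$. The times representing the tube are exactly the collar times $s$ such that $\inf_{t\in[a,b]}D^{\mathcal C}(s,T_t)\le\varepsilon$. Let $\Phi(\mathcal C)$ be the quotient of this set by $\{D^{\mathcal C}=0\}$, with the distance $D^{\mathcal C}$, the image of Lebesgue measure and the curve $t\mapsto T_t$. This proves Proposition 3.1. ∎

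## 4 Coupling results

### 4.1 Exchanging the collars

Fix a schedule, and let $\overline{\mathcal C}$ be the collar of $\overline{\mathcal{BP}}$, defined under a probability $\mathbb P$. By Section 2.3 and the strong Markov property of Poisson measures, its $2n$ walls are independent, and each is distributed as the wall of an infinite Poisson forest. Let $w_k^+$ and $w_k^-$ be the lengths of the walls of step $k$, and let $w_k=w_k^++w_k^-$. Then
$$\mathbb E[w_k]=2C_0r_k^2.\tag{7}$$

We compare two procedures applied to a trajectory under $\mathbb N_0$.

The first is the removal of the collar $\mathcal C$. Let $M$ be the maximal depth in the forest remaining after step $n$, and let $\Sigma$ be $\sigma$ minus the total duration of the removed trees.

The second, which we call *pruning*, uses an independent copy of $\overline{\mathcal C}$. At step $k$ it removes the trees in the first $w_k^+$ and the last $w_k^-$ units of length of the remaining forest at depth $h_k$, whatever these trees are. The pruning is complete if a positive length is left at each step; otherwise the whole forest gets removed. Define $M'$ and $\Sigma'$ like $M$ and $\Sigma$.

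**Lemma 4.1.** *The law of $(\mathcal C,M,\Sigma)$ under $\mathbb N_0$, restricted to the event that the collar is complete, equals the law of $(\overline{\mathcal C},M',\Sigma')$ under $\mathbb P\otimes\mathbb N_0$, restricted to the event that the pruning is complete.*

*Proof.* Just before step $k$, record three things:

* the walls of the previous steps, taken from $\mathcal C$ in the first procedure and from $\overline{\mathcal C}$ in the second;
* the length $z$ of the remaining forest at depth $h_k$;
* the measure of the times that lie neither in removed trees nor in this forest.

We show by induction that, on the event that no failure has occurred, this record has the same law in both procedures, and that given the record the remaining forest is a Poisson forest of length $z$. For $k=1$, this is the special Markov property.

In a Poisson forest of length $z$, apply the strong Markov property at the end of the forward wall. Then apply it to the rest of the forest, read backwards. On the event that the two walls exist and are disjoint, their law is that of two independent walls of infinite forests, restricted to the event that their total length $w$ is less than $z$. Given the walls, the trees between them form a Poisson forest of length $z-w$.

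The same description holds for the pruning, because the walls of step $k$ of $\overline{\mathcal C}$ are independent of all that has been used so far. The passage to depth $h_{k+1}$ is then the same operation on a Poisson forest in both procedures, and Section 2.3 completes the induction. After step $n$, both triples are the same function of the record and of the remaining forest. ∎

### 4.2 Proof of the upper bounds

We prove a version of (1) for several tubes, which also keeps track of the volume. Consider finitely many triples $(a_m,b_m,\varepsilon_m)$ with $0<a_m\le b_m<c$, and define $d_m,\ell_m$ as in Theorem 1.2. Let $\mathbf U$ and $\overline{\mathbf U}$ be the corresponding lists of tubes in the two spaces.

**Proposition 4.2.** *Let $F$ be measurable and let $g$ be $1$-Lipschitz, both with values in $[0,1]$. Then*
$$\mathbb E_c\big[F(\mathbf U)\,g(\sigma/c^4)\big]\ge\mathbb E\big[F(\overline{\mathbf U})\big]\,\mathbb E_c\big[g(\sigma/c^4)\big]-C\sum_m\frac{\varepsilon_m(\ell_m+\varepsilon_m)}{d_m^2}.\tag{8}$$

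*Proof.* We may assume that $\varepsilon_m\le d_m/100$ for all $m$, since otherwise (8) is trivial for large $C$. Merge the smallest schedules adapted to the triples into a single schedule. We first let $c$ vary, and prove the estimate for almost every $c$.

Let $\overline Y$ and $\overline v$ be the maximal depth and the total duration of the trees of $\overline{\mathcal C}$. Let $v'$ be the total duration of the pruned trees. Let $G$ be the event that $Y_*>\overline Y$ and that $s_*$ is in no pruned tree. On $G$, the pruning is complete and $M'=Y_*$.

In the first procedure, $Y_*=M$ as soon as the collar is complete and $M$ exceeds its maximal depth. Restrict to this event, and apply Proposition 3.1 and then Lemma 4.1. For every Borel set $I\subset(\max_m(b_m+3\varepsilon_m),\infty)$, we obtain
$$\mathbb N_0\Big[F(\mathbf U)\,g\Big(\frac{\sigma}{Y_*^4}\Big);Y_*\in I\Big]\ge(\mathbb P\otimes\mathbb N_0)\Big[F(\overline{\mathbf U})\,g\Big(\frac{\sigma-v'+\overline v}{Y_*^4}\Big);G,\ Y_*\in I\Big].$$
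Write $\mathbf P=\mathbb P\otimes\mathbb P_c$, with expectation $\mathbf E$. Disintegrating with respect to $Y_*$, we find that for almost every $c$, (8) holds with its last term replaced by
$$\mathbf P(G^{\mathsf c})+\mathbf E\Big[\frac{\overline v}{c^4}\wedge1\Big]+\mathbf E\Big[\frac{v'}{c^4}\wedge1;G\Big].\tag{9}$$
The exceptional set can be chosen independently of $F$ and $g$, by considering countable dense families.

We now bound (9). Wall lengths are stopping times, so the compensation formula gives
$$\mathbb P(\overline Y\ge c)\le\sum_k\mathbb E[w_k]\,\lambda_{c-h_k},\qquad\mathbb E\Big[\frac{\overline v}{c^4}\wedge1\Big]\le\sum_k\mathbb E[w_k]\,\mathbb N_0\Big(\frac\sigma{c^4}\wedge1\Big)\le\frac C{c^2}\sum_k\mathbb E[w_k].$$

The positions pruned at step $k$ form a subset of $[0,\mathcal Z_{h_k}]$ of measure at most $w_k$. This subset is determined by $\overline{\mathcal C}$ and by the truncation at depth $h_k$. By Lemma 2.1,
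$$\mathbf P(s_*\text{ is pruned at step }k)\le\mathbb E[w_k]\,\mathbb E_c[1/\mathcal Z_{h_k}].$$
By the same lemma, the trees pruned at step $k$, other than the main tree, are dominated by a Poisson forest of length $w_k$. So the last term of (9) obeys the same bound as the middle one. Using (4) and (7), we conclude that (9) is at most
$$C\sum_kr_k^2\,\kappa_c(h_k).$$

The steps that come from one triple $(a,b,\varepsilon)$ have depths in $[a-3r,b-r]$, spaced by $r=3\varepsilon$. Suppose that $r\le d/6$. There are at most $(b-a)/r+3$ such steps, and each contributes at most $Cr^2/d^2$. Comparison with an integral also bounds their total contribution by $Cr/d$. Together, these two bounds give $Cr(\ell+r)/d^2$, as required.

It remains to treat a given $c$. Apply what precedes to the triples $(a_m-\varepsilon_m,b_m+\varepsilon_m,2\varepsilon_m)$ and to a non-exceptional value $c'$ close to $c$. Then multiply distances by $c/c'$ in both spaces. This preserves $\sigma/Y_*^4$ and the law of $\overline{\mathcal{BP}}$. If $c'$ is close enough to $c$, the rescaled tubes contain the tubes of interest and determine them. This proves (8). ∎

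Taking one triple and $g=1$ proves (1).

*Proof of Theorem 1.1 (i).* We have $\mathbb N_0(\cdot\mid W_*<-b)=\int_b^\infty2b^2c^{-3}\,\mathbb P_c\,dc$. Apply (1) with $a=b$, and reroot $\overline{\mathcal{BP}}$ at $\overline\Gamma_b$. For $\varepsilon\le b$, the total variation distance between the two balls is at most
$$\int_b^\infty\frac{2b^2}{c^3}\,\min\Big(1,\frac{C\varepsilon^2}{b^2}+\frac{C\varepsilon^2}{(c-b)^2}\Big)\,dc\le\frac{C\varepsilon}b.$$
Lemma 2.2, applied to the balls of radii $2^{1-j}b$, gives a single coupling that works for every $\varepsilon$. ∎

### 4.3 Proof of Theorem 1.3

We first work under $\mathbb P_1$. Let $a_m=1/(m+2)$ and, for $j\ge1$, let
$$X_j=\big(U_{2^{-j-m}a_m}[a_m,1-a_m]\big)_{m\ge1}.$$
Define $\overline X_j$ similarly. The $\sigma$-fields $\mathcal G_j$ generated by $X_j$ decrease to some $\mathcal G_\infty$. By a monotone class argument, (8) extends to these infinite lists:
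$$\mathbb E_1[F(X_j)g(\sigma)]\ge\mathbb E[F(\overline X_j)]\,\mathbb E_1[g(\sigma)]-C2^{-j}.\tag{10}$$

In particular, $d_{\rm TV}(X_j,\overline X_j)\to0$. Lemma 2.2 gives a coupling in which, almost surely, $X_j=\overline X_j$ for all large $j$. Every compact subinterval of $(0,1)$ lies in some $[a_m,1-a_m]$, so the theorem holds under $\mathbb P_1$. Rescaling both spaces by the same independent factor proves it under $\mathbb P_c$ and under $\mathbb N_0(\cdot\mid W_*<-c)$.

For the standard sphere, we show that $\overline{\mathcal{BP}}$ can be taken independent of $\sigma$ in this coupling. If $B\in\mathcal G_\infty$, letting $j\to\infty$ in (10) gives $\mathbb E_1[\mathbf 1_Bg(\sigma)]\ge\mathbb P_1(B)\,\mathbb E_1[g(\sigma)]$. The same holds for the complement of $B$, so there is equality. Thus $\sigma$ is independent of $\mathcal G_\infty$.

Next, we check that $\sigma$ has a conditional density given $\mathcal G_1$. By [LG15], the labels $(\chi_t)$ along the ancestral line of $s_*$ are such that $1+\chi$ is a Bessel process of dimension $-5$ started from $1$. Given $\chi$, the subtrees on the two sides of this line form independent Poisson measures with intensity $2\,dt\,\mathbb N_{\chi_t}(\cdot\,;W_*>-1)$.

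Delete those subtrees whose labels are all positive. The tubes do not change. Indeed, as seen in Section 3.3, they are computed from chains through times of positive depth, and the deletion does not affect the cost of an arc between such times. Given $\chi$ and the other subtrees, the deleted volume is infinitely divisible. Its Lévy measure is absolutely continuous, and it is infinite because $\chi$ takes positive values. The deleted volume therefore has a conditional density, and so does $\sigma$.

Let $q_j(v)$ be the conditional density of $\sigma$ given $\mathcal G_j$. By the reverse martingale theorem, $q_j$ converges in $L^1(\mathbb P_1\otimes dv)$ to the conditional density given $\mathcal G_\infty$, which is the density of $\sigma$. Hence
$$d_{\rm TV}\big((X_j,\sigma),(\overline X_j,\overline\sigma)\big)\longrightarrow0,$$
where $\overline\sigma$ is a copy of $\sigma$ independent of $\overline{\mathcal{BP}}$. Lemma 2.2 now gives a coupling as above in which, moreover, $\sigma=\overline\sigma$.

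By scaling, the standard sphere rescaled so that $Y_*=1$ has law proportional to $\sigma^{1/2}\cdot\mathbb P_1$. Bias the coupling by $\sigma^{1/2}$, and multiply distances by $\sigma^{-1/4}$ in both spaces. The first space becomes the standard sphere. The second keeps its law, because it is scale invariant and independent of $\sigma$. ∎

### 4.4 Other geodesics, and the Brownian plane

*Proof of Corollary 1.4.* Let $(x_i)$ be independent points sampled from $\mu$. They are dense in $\mathcal S$. For $i\ne j$, the space $(\mathcal S,x_i,x_j)$ has the law of $(\mathcal S,\rho,x_*)$ [LG22, Section 2.6]. So Theorem 1.3 attaches a copy of $\overline{\mathcal{BP}}$ to the geodesic $\Gamma^{ij}$ from $x_i$ to $x_j$. We sample these copies independently given $(\mathcal S,(x_i))$.

By [MQ20, Theorem 1.7], the following holds almost surely. For every geodesic $\eta:[0,T]\to\mathcal S$, all $0<s<t<T$ and all $\delta>0$, every geodesic whose endpoints are close enough to $\eta(s)$ and $\eta(t)$ contains $\eta([s+\delta,t-\delta])$. Hence $\eta(I)$ lies in the interior of some $\Gamma^{ij}$, and the corollary follows. ∎

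*Proof of Corollary 1.5.* As $c\to\infty$, the ball $B_R(\mathcal S,\rho)$ under $\mathbb P_c$ converges in total variation to the ball of radius $R$ of the Brownian plane. This follows by scaling from the coupling of hulls in [LG22, Lemma 18]; see also [Mou24, Section 6.2]. By confluence [CLG14], with probability tending to $1$ as $R\to\infty$, all geodesics of length $R$ from the root of the Brownian plane follow $\gamma$ up to time $b$. Hence $U_\varepsilon[a,b]$ under $\mathbb P_c$ converges in total variation to the corresponding tube around $\gamma$, and (1) and (2) pass to the limit.

For $r\le a$, the bound (1) on the tube of width $r$ around $\gamma([a,a+n])$ is at most $Cr/a$, uniformly in $n$. Each of these tubes determines the previous ones, so the same bound holds for the whole sequence. When the two sequences are equal, the Arzelà-Ascoli theorem and a diagonal extraction give an isometry between their unions. ∎

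## 5 Optimality of the rates

In both cases we exhibit a property that fails almost surely in $\overline{\mathcal{BP}}$, and we bound from below its probability in the sphere.

### 5.1 Proof of Theorem 1.1 (ii)

The ball $B_\varepsilon(\overline{\mathcal{BP}})$ contains $\overline\Gamma_{-\varepsilon}$ and $\overline\Gamma_\varepsilon$, so its diameter is $2\varepsilon$. We show that $B_\varepsilon(\mathcal S,\Gamma_b)$ has a smaller diameter with probability at least $\varepsilon/(Cb)$.

For $y\le Y_*$, let $\Delta_y=\max\{D^\circ(s,t):Y_s,Y_t\ge y\}$. Under $\mathbb P_2$ we have $\Delta_1<2$ almost surely. Indeed, if $s,t\neq s_*$, then one of the two arcs avoids $s_*$ and costs less than $2$. If $s=s_*$, then $D^\circ(s,t)\le1$. The maximum is attained by compactness.

Compactness also gives $\Delta_y\to\Delta_1$ as $y\uparrow1$. By scaling, $\mathbb P_c(\Delta_1<2)\to1$ as $c\downarrow2$. So the set $H=\{Y_*>2,\ \Delta_1<2\}$ satisfies $\mathbb N_0(H)>0$.

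Let $h=b-2\varepsilon$. Consider the event that exactly one tree at depth $h$ reaches depth $b-\varepsilon$, and that this tree belongs to $H$ after its labels are rescaled by $1/\varepsilon$. By the special Markov property and (3), its $\mathbb N_0$-measure is
$$\varepsilon^{-2}\,\mathbb N_0(H)\;\mathbb N_0\big(\mathcal Z_he^{-\lambda_\varepsilon\mathcal Z_h}\big)=\frac{\mathbb N_0(H)\,\varepsilon}{(b-\varepsilon)^3}.$$

On this event, $Y_*>b$. An arc between two times of depth at least $b-\varepsilon$ has the same cost in that tree as in the whole trajectory. So the set $\{x:Y_x\ge b-\varepsilon\}$, which contains $B_\varepsilon(\mathcal S,\Gamma_b)$, has diameter less than $2\varepsilon$. Dividing by $\mathbb N_0(Y_*>b)=3/(2b^2)$ finishes the proof. ∎

### 5.2 Proof of the lower bound in Theorem 1.2

Shrinking the interval or the width can only decrease the total variation distance. We replace $[a,b]$ by $[a,a+\ell]$ if $d=a$, and by $[b-\ell,b]$ otherwise; this does not change $d$. We may thus assume that $b-a=\ell\le d$ and $\varepsilon\le\ell/100$. Set $a'=a+\ell/4$, $b'=b-\ell/4$, and
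$$O=\{z:D(z,\Gamma([a',b']))<\varepsilon\},\qquad V=O\setminus\Gamma([a,b]).$$
The set $O$ meets $\Gamma$ exactly in $\Gamma((a'-\varepsilon,b'+\varepsilon))$, so $V$ is disjoint from $\Gamma$.

Say that the tube *splits* if $V$ can be partitioned into two non-empty parts so that
$$D(z,z')=\min_{t\in[a,b]}\big(D(z,\Gamma_t)+D(\Gamma_t,z')\big)\tag{11}$$
whenever $z$ and $z'$ are in different parts. This is a property of the tube alone. The two parts are relatively open, since (11) implies $D(z,z')\ge D(z,\Gamma([a,b]))>0$.

**Lemma 5.1.** *Almost surely, $\overline U_\varepsilon[a,b]$ splits.*

*Proof.* Take as parts the points of $V$ represented in the first line, and those represented in the second. A chain of finite cost from one line to the other uses an outer arc, and the deepest point of this arc lies on $\overline\Gamma$. This gives (11) with the minimum taken over $t\in\mathbb R$. In particular, the two parts are disjoint.

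If $z$ and $z'$ are within $\varepsilon$ of $\overline\Gamma_u$ and $\overline\Gamma_{u'}$, with $u,u'\in[a',b']$, then a minimizer $t$ satisfies
$$|t-u|+|t-u'|-2\varepsilon\le|u-u'|+2\varepsilon.$$
It therefore lies in $[a'-2\varepsilon,b'+2\varepsilon]\subset[a,b]$.

Finally, $\overline\Gamma([a,b])$ has zero volume, by (F1) and by (1) applied with widths tending to $0$. All times close to $T_{a'}$ or to $\widehat T_{a'}$ project into $O$. So both parts are non-empty. ∎

We now work under $\mathbb P_c$. For $0<h<c$, let $[\alpha,\beta]$ be the main tree at depth $h$, and set
$$m_h^+=\max_{[0,\alpha]}Y,\qquad m_h^-=\max_{[\beta,\sigma]}Y,\qquad E_h=\{m_h^+<h+\varepsilon,\ m_h^-<b'\}.$$

**Lemma 5.2.** *If $E_h$ holds for some $h\in[a',a+\ell/2]$, then $U_\varepsilon[a,b]$ does not split.*

*Proof.* The closed sets $\mathcal S^+=\mathbf p([0,s_*])$ and $\mathcal S^-=\mathbf p([s_*,\sigma])$ cover $\mathcal S$. Let $\Lambda$ be the image of the ancestral line of $s_*$. By (F2),
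$$\mathcal S^+\cap\mathcal S^-\subset\Gamma\cup\Lambda\qquad\text{and}\qquad\Gamma\cap\Lambda=\{\rho,x_*\}.$$

By (F1) and the Schoenflies theorem, a homeomorphism of the sphere sends $\Gamma$ to a straight segment. So there is an open set $O'$, disjoint from $\Lambda$, such that $O\cap\Gamma\subset O'\subset O$ and $O'\setminus\Gamma$ has exactly two connected components. The sets $\mathcal S^+$ and $\mathcal S^-$ partition $O'\setminus\Gamma$ into two relatively closed subsets.

The point $x=\mathbf p(\alpha)=\mathbf p(\beta)$ belongs to $\Lambda\setminus\Gamma$. Follow the first visits of the successive depths, backwards from $\alpha$ and forwards from $\beta$. This gives two geodesics from $x$ along which the depth increases at unit speed. They lie in $\mathcal S^+$ and $\mathcal S^-$, and they end at $\Gamma_{m_h^+}$ and $\Gamma_{m_h^-}$ respectively. On $E_h$, the first one has length less than $\varepsilon$, so $x\in V$.

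Both geodesics first hit $\Gamma$ in $\Gamma([a',b'])$. Just before they do so, they pass through points $x^+$ and $x^-$ of $O'\setminus\Gamma$. Since $x^\pm\in\mathcal S^\pm$, these two points are in different components of $O'\setminus\Gamma$.

Suppose that the tube splits. If $x$ and $x^+$ were in different parts, then (11) and the identity $D(x,x^+)=Y_{x^+}-Y_x$ would give some $t$ with $D(\Gamma_t,x^+)=Y_{x^+}-t$. The point $x^+$ would then lie on a geodesic from $\rho$ to $x_*$, contradicting (F1). The same applies to $x^-$. So $x$, $x^+$ and $x^-$ are in the same part, and this part contains all of $O'\setminus\Gamma$.

But every point of $V$ is joined to $O'\setminus\Gamma$ by a path in $V$: follow a shortest path to $\Gamma([a',b'])$, and stop just before it hits $\Gamma$. So the other part is empty, a contradiction. ∎

*End of the proof of (2).* Let $N$ be the number of $h\in(a'+\varepsilon\mathbb Z)\cap[a',a+\ell/2]$ for which $E_h$ holds. By Lemmas 5.1 and 5.2, in any coupling the two tubes almost surely differ on $\{N>0\}$. It remains to bound $\mathbb P_c(N>0)$ from below.

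For $0<h<s<t\le c$, Lemma 2.1 and (3) give
$$\begin{aligned}\mathbb P_c(m_h^+<s,\ m_h^-<t)&=\frac{c^3}{(c-h)^3}\,\mathbb N_0\Big(\int_0^{\mathcal Z_h}e^{-\lambda_{s-h}u-\lambda_{t-h}(\mathcal Z_h-u)}\,du\Big)\\&=\frac{c^3}{(c-h)^3}\,\frac{\lambda_s-\lambda_t}{\lambda_{s-h}-\lambda_{t-h}}\\&=\frac{c^3}{(c-h)^3}\,\frac{(s+t)(s-h)^2(t-h)^2}{s^2t^2\,(s+t-2h)}.\end{aligned}\tag{12}$$

Take $h$ in our grid, $s=h+\varepsilon$ and $t=b'$. Then $t\le2h$, $t-h\ge\ell/4$ and $h\wedge(c-h)\le2d$. Therefore
$$\mathbb P_c(E_h)\ge\frac{\varepsilon^2\ell}{32}\Big(\frac1h+\frac1{c-h}\Big)^3\ge\frac{\varepsilon^2\ell}{256\,d^3}.$$
The grid has at least $\ell/(4\varepsilon)$ points, so $\mathbb E_c[N]\ge\varepsilon\ell^2/(1024\,d^3)$.

For the second moment, (12) with $t=c$ gives, whenever $0<h<c-\varepsilon$,
$$\mathbb P_c(m_h^+<h+\varepsilon)\le2\varepsilon^2\kappa_c(h).\tag{13}$$
Let $h$ and $h'=h+j\varepsilon$ be two points of the grid, with $j\ge1$. The main tree at depth $h$ has law $\mathbb P_{c-h}$ and is independent of $E_h$. On $E_{h'}$, this tree satisfies the event in (13) at relative depth $j\varepsilon$. Since $j\varepsilon\le d\le c-h'$, we obtain
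$$\mathbb P_c(E_h\cap E_{h'})\le2\varepsilon^2\kappa_{c-h}(j\varepsilon)\,\mathbb P_c(E_h)\le\frac8{j^2}\,\mathbb P_c(E_h).$$
Summing over $h$ and $j$ gives $\mathbb E_c[N^2]\le C\,\mathbb E_c[N]$. By the Cauchy-Schwarz inequality,
$$\mathbb P_c(N>0)\ge\frac{\mathbb E_c[N]^2}{\mathbb E_c[N^2]}\ge\frac1C\,\frac{\varepsilon\ell^2}{d^3}.$$
This completes the proof of Theorem 1.2. ∎
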